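\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\ph}{\mathrm{phg}}
\newcommand{\eps}{\epsilon}

\title{On the long time existence and optimal regularity of conical K\"ahler-Ricci flows with normal crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We start the conical K\"ahler-Ricci flow along a simple normal crossing divisor from an arbitrary closed positive current, and find the exact time interval on which it consists of conical metrics. These metrics are H\"older continuous with the optimal exponent, endpoint included, and have a complete asymptotic expansion along every stratum of the divisor. Away from the crossings the potential is a smooth function of the point and of the $|S_j|^{2\beta_j}$, so no logarithms occur. The curvature is bounded if all cone angles are at most $\pi$. The regularity theory is local and also applies to conical K\"ahler-Einstein metrics.
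\end{abstract}
\tableofcontents

\section{Introduction}
Let $(M,\omega_0)$ be a compact K\"ahler manifold of dimension $n$. Let $D=\sum_{j=1}^mD_j$ be a simple normal crossing divisor with singular set $\Sigma$, and let $\beta_j\in(0,1)$. Put
\[
C_{1,\beta}=C_1(M)-\sum(1-\beta_j)C_1(D_j),\qquad
\alpha_*=\min\Big\{1,\frac1{\beta_1}-1,\dots,\frac1{\beta_m}-1\Big\}.
\]
We study the conical K\"ahler-Ricci flow
\begin{equation}\label{flow}
\frac{\partial\omega}{\partial t}=-Ric(\omega)+2\pi\sum(1-\beta_j)[D_j].
\end{equation}
Its class is K\"ahler only for
\[
t<T=\sup\{t:\ [\omega_0]-2\pi t\,C_{1,\beta}\ \text{is K\"ahler}\}.
\]
Normalized flows are obtained from \eqref{flow} by rescaling. For a smooth divisor, Chen-Wang \cite{CW} proved that the normalized flow from a H\"older continuous conical metric exists for all time and is $C^{\alpha,\frac\alpha2,\beta}$ for each $\alpha<\alpha_*$. Our aim is to remove the hypotheses on the divisor and on the initial data, and to find the full regularity of the solution.

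Let $S_j$ be a defining section of $D_j$, with a smooth norm $|S_j|\le1$. Let $\Omega$ be a smooth volume form and $\mu=\Omega\prod|S_j|^{2\beta_j-2}$. Denote by $\chi$ the smooth form which equals $\ddb\log\mu$ off $D$, and set $\kappa_t=\omega_0+t\chi$. Then \eqref{flow} reduces to
\begin{equation}\label{MA}
\dot\varphi=\log\frac{\omega^n}{\mu},\qquad \omega=\kappa_t+\ddb\varphi .
\end{equation}
A \emph{conical solution} is a solution which is smooth off $D$ and such that, on compact time intervals, $\varphi$ is bounded and $\omega$ is uniformly equivalent to the model cone metric. The \emph{maximal flow} from an $\omega_0$-plurisubharmonic function $\varphi_0$ is the decreasing limit of conical solutions whose initial potentials decrease to $\varphi_0$. Function spaces are defined in Section \ref{sec2}.

\begin{thm}\label{main}
For every $\omega_0$-plurisubharmonic $\varphi_0$, the maximal flow $\varphi(t)$, $0<t<T$, is well defined. The function $\varphi(t)$ is the potential of a conical metric if and only if $e^{-\varphi_0/t}\in L^1(\mu)$. These times form an interval $(t_*,T)$, possibly empty, on which $\varphi$ is a conical solution. If $\varphi_0$ has zero Lelong numbers, then $t_*=0$, and $\varphi$ is the only conical solution on $(0,T)$ tending to $\varphi_0$ in $L^1$ as $t\to0$.

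On compact subintervals of $(t_*,T)$ the following hold.
\begin{enumerate}
\item $\omega(t)$ is a $C^{\alpha_*,\frac{\alpha_*}2,\beta}$ family of conical metrics.
\item Every conormal derivative of $\varphi$, in space and time, is $C^{2+\alpha,1+\frac\alpha2,\beta}$ for all $\alpha<\alpha_*$. In particular the Ricci curvature is bounded on $M\setminus D$.
\item At every point of $D$, crossings included, a local potential of $\omega(t)$ has the complete asymptotic expansion \eqref{exp}.
\item There is $\Phi\in C^\infty\big((M\setminus\Sigma)\times\mathbb R^m\times(t_*,T)\big)$ such that
\[
\varphi(x,t)=\Phi\big(x,|S_1|^{2\beta_1}(x),\dots,|S_m|^{2\beta_m}(x),t\big),\qquad x\in M\setminus\Sigma .
\]
\item If all $\beta_j\le\frac12$, the full curvature tensor is bounded on $M\setminus D$.
\end{enumerate}
\end{thm}

\begin{rmk}
Shen \cite{Sh1,Sh2} found the maximal existence time for conical initial metrics, also with normal crossings, and proved a $C^{2,\alpha}$ estimate. Guo-Song \cite{GS} proved Schauder estimates and short time existence with normal crossings for $\alpha<\alpha_*$; we rely on both. For a smooth divisor, Liu-Zhang-Zhang \cite{LZZ} proved existence and uniqueness from currents with zero Lelong numbers, extending Guedj-Zeriahi \cite{GZ} and Di Nezza-Lu \cite{DL}. Our treatment of the initial data adapts \cite{GZ,DL}. The main new content is the regularity in items 1--5.
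\end{rmk}

\begin{rmk}
Expansions of the flow for $n=1$ are due to Mazzeo-Rubinstein-Sesum \cite{MRS}, where a higher dimensional version is announced. For K\"ahler-Einstein metrics with smooth $D$, expansions were proved by Jeffres-Mazzeo-Rubinstein \cite{JMR} and Yin-Zheng \cite{YZ}. Both allow logarithmic terms, which item 4 rules out. Bounded curvature for small angles and smooth $D$ goes back to Brendle \cite{Br} and \cite{JMR}. For H\"older continuity of K\"ahler-Einstein metrics at crossings, see \cite{GP} and the discussion in \cite{dBS}. To our knowledge, item 4, and items 1, 3 and 5 at the crossings, are new even for K\"ahler-Einstein metrics.
\end{rmk}

\begin{rmk}
The exponent in item 1 and the range of angles in item 5 cannot be improved; see the Appendix. We do not claim that logarithms are absent at the crossings.
\end{rmk}

As an application, the convergence theorem of \cite{CW} extends as follows. The Fano case is not treated here.

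\begin{thm}\label{conv}
Suppose $2\pi C_{1,\beta}=\lambda[\omega_0]$ with $\lambda\in\{-1,0\}$. From any current in $[\omega_0]$ with zero Lelong numbers, the normalized flow converges exponentially fast to a conical K\"ahler-Einstein metric. The potentials and all their conormal derivatives converge in $C^{2,\alpha,\beta}$ for each $\alpha<\alpha_*$.
\end{thm}

The regularity in Theorem \ref{main} comes from a local statement. Here $\omega_\beta$ is the flat cone metric with cone angles along $D=\{z_1\cdots z_p=0\}\subset\C^n$, and $Q_r$ is a parabolic cylinder centred at the origin. We write $w=(z_{p+1},\dots,z_n)$ and $\rho^2=\sum_{j\le p}|z_j|^{2\beta_j}$.

\begin{thm}\label{local}
Let $\omega$ be a smooth K\"ahler-Ricci flow on $Q_1\setminus D$ with $K^{-1}\omega_\beta\le\omega\le K\omega_\beta$, and let $r<1$.

(a) $\omega$ is a $C^{\alpha_*,\frac{\alpha_*}2,\beta}$ metric on $Q_r$, with norm at most $C(n,\beta,K,r)$.

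Suppose also that $\omega=\ddb\phi$, with $\phi$ bounded and $\dot\phi=\log(\omega^n/\omega_\beta^n)$.

(b) For $\alpha<\alpha_*$, each conormal derivative $V\phi$ has $C^{2+\alpha,1+\frac\alpha2,\beta}(Q_r)$ norm bounded in terms of $n,\beta,K,r,\alpha,V$ and $\sup|\phi|$.

(c) There are exponents $0=\nu_0<\nu_1<\dots\to\infty$ in $\mathbb Z+\sum\mathbb N\beta_j^{-1}$ such that, as $\rho\to0$,
\begin{equation}\label{exp}
\phi\sim\sum_{l\ge0}\sum_{k=0}^{k_l}\phi_{l,k}\,(\log\rho)^k .
\end{equation}
Each $\phi_{l,k}$ is smooth in $(w,t)$ and homogeneous of degree $\nu_l$ under the dilations of the normal cone. The expansion holds in scale invariant $C^{2,\alpha,\beta}$ norms, with all conormal derivatives (Definition \ref{phg}).

(d) If $p=1$, then $\phi$ is a smooth function of $(z_1,|z_1|^{2\beta_1},w,t)$.

(e) If $\beta_1,\dots,\beta_p\le\frac12$, then $|Rm|\le C(n,\beta,K,r)$ on $Q_r\setminus D$.
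\end{thm}

A conical K\"ahler-Einstein metric $\omega$ with Einstein constant $\lambda$ gives the flow $(1-\lambda t)\omega$, so Theorem \ref{local} applies to it. The proof of (a) also extends the Liouville theorem of \cite{CW} to normal crossings and ancient flows.

\begin{thm}[Liouville theorem]\label{liou}
Let $\omega$ be a K\"ahler-Ricci flow on $(\C^n\setminus D)\times(-\infty,0)$ with $K^{-1}\omega_\beta\le\omega\le K\omega_\beta$. Then $\omega$ is static, and is the pull-back of $\omega_\beta$ by a linear map preserving each component of $D$.
\end{thm}

\medskip\noindent\emph{Strategy and organization.} Section \ref{sec2} contains the $C^0$ and $C^{1,1}$ estimates. In Section \ref{sec3} we prove Theorem \ref{main}, assuming Theorem \ref{local}.

In Sections \ref{sec4} and \ref{sec5} we regard the metric as a section of a flat bundle, whose holonomy produces the exponent $\alpha_*$. The use of the trace as a subsolution comes from \cite{CDS,CW}. Finding a scale of small energy by the weak Harnack inequality is an idea from harmonic map theory \cite{GH}; see also \cite{LLZ}. For Campanato iteration on products of cones, see \cite{dBE}.

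Sections \ref{sec6} and \ref{sec7} give the higher regularity. They use tangential differentiation as in \cite{JMR,YZ}, and the description of expansions by the dilation field as in \cite{Ma}. Section \ref{sec8} bounds the curvature, and Section \ref{sec9} proves Theorem \ref{conv}.

\section{Notation, the $C^0$ estimate and the $C^{1,1}$ estimate}\label{sec2}
In a chart where $D=\{z_1\cdots z_p=0\}$, put $\beta_j=1$ for $j>p$, and
\[
\xi_j=z_j^{\beta_j},\quad r_j=|\xi_j|,\quad\theta_j=\arg z_j,\quad\omega_\beta=\ddb\sum r_j^2 .
\]
The $\xi_j$ are multivalued flat coordinates. In the polar coordinates $r_je^{\sqrt{-1}\theta_j}$, the metric $\omega_\beta$ is uniformly equivalent to the Euclidean one. Let $B_r(x)$ be the product of the geodesic discs of radius $r$ about the $x_j$. For $X=(x,t)$ let $Q_r(X)=B_r(x)\times(t-r^2,t)$, and let $Q_r=Q_r(0)$. An entry $g_{j\bar k}$ of a $(1,1)$-form is \emph{mixed} if $j\ne k$ and $\min(j,k)\le p$.

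\begin{Def}
H\"older norms refer to the distance of $\omega_\beta$, or to its parabolic version; exponent $1$ means Lipschitz. Forms are measured by their components in the frame $dr_j+\sqrt{-1}\beta_jr_jd\theta_j$ $(j\le p)$, $dw$. For a $C^{\alpha,\beta}$ \emph{metric} we also require that mixed components with an index $j\le p$ vanish on $\{z_j=0\}$. The $C^{2,\alpha,\beta}$ norm of $u$ is the $C^{\alpha,\beta}$ norm of $(u,\partial u,\partial\bar\partial u)$, and the parabolic norm also includes $\dot u$. A \emph{conormal derivative} $V$ is a product of the fields $\partial_t$ and the real and imaginary parts of $z_j\partial_{z_j}$ $(j\le p)$ and $\partial_{z_j}$ $(j>p)$.
\end{Def}

\begin{thm}[Guo-Song {\cite[Theorems 1.4 and 1.5 of the arXiv version]{GS}}]\label{GS}
Let $0<\alpha<\alpha'<\alpha_*$.

(i) Let $g$ be a $C^{\alpha,\frac\alpha2,\beta}$ conical K\"ahler metric on a cylinder, and let $F\in C^{\alpha,\frac\alpha2,\beta}$. The Dirichlet problem for $(\partial_t-\Delta_g)u=F$ with continuous data has a solution. Its interior $C^{2+\alpha,1+\frac\alpha2,\beta}$ norms are at most $C(\sup|u|+|F|_{\alpha,\frac\alpha2,\beta})$.

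(ii) If the initial metric is a $C^{\alpha',\beta}$ metric, \eqref{MA} has a short time solution in $C^{2+\alpha,1+\frac\alpha2,\beta}$.
\end{thm}

We add two comments on (i). The H\"older bound for $\partial u$ follows by applying the estimate to $u\operatorname{Re}z_{n+1}$ on the product with $\C$. Also, the estimate holds for every bounded solution $u$ defined off $D$. To see this, cut off its boundary values inside $\{|z_1\cdots z_p|<\eps\}$, and let $u_\eps$ solve the resulting Dirichlet problem. By the maximum principle $|u-u_\eps|\le C\log|z_1\cdots z_p|/\log\eps$, so $u_\eps\to u$.

Fix $T_0<T$, and choose $\Omega$ so that $\kappa_t>0$ on $[0,T_0]$. Changing $\Omega$ only adds $t$ times a smooth function to $\varphi$. For small $\delta$, put $\psi=\delta\sum|S_j|^{2\beta_j}$. Then $\hat\omega_t=\kappa_t+\ddb\psi$ is a conical metric and $|\log(\hat\omega_t^n/\mu)|\le C$. A bounded potential $\varphi$ of a conical metric is continuous on $M$, because both $\varphi$ and $A\psi-\varphi$ are quasi-plurisubharmonic for large $A$.

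Write $\Box=\partial_t-\Delta_\omega$. As in \cite{CW}, we apply the maximum principle to functions bounded off $D$ by adding $\eps\sum\log|S_j|^2$ and letting $\eps\to0$. This moves the maximum off $D$, at the cost of an error $O(\eps)\tr_\omega\hat\omega_t$.

Let $\varphi$ be a conical supersolution and $\underline\varphi$ a bounded subsolution of \eqref{MA}, both smooth off $D$. Concavity of $\log\det$ gives $\Box(\underline\varphi-\varphi)\le0$. Hence $\sup(\underline\varphi-\varphi)$ is nonincreasing; we call this \emph{comparison}. Comparison with $\psi\pm Ct$ shows that conical solutions satisfy
\begin{equation}\label{C0}
\inf\varphi(a)-C\le\varphi(t)\le\sup\varphi(a)+C,\qquad a\le t\le T_0 .
\end{equation}
The next subsolution is modelled on that of \cite{GZ}.

\begin{prop}\label{lower}
Let $\varphi$ be a conical solution on $[a,a+\tau]\subset[0,T_0]$. Suppose $\varphi(a)\le B$ and $\int e^{-A\varphi(a)}\mu\le B$ for some $A>1/\tau$. Then
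\[
\varphi(a+t)\ge(1-t/\tau)\varphi(a)-C(\tau,A,B)\,t(1+|\log t|),\qquad0<t\le\tau .
\]
\end{prop}
\begin{proof}
Choose a smooth $\tilde\varphi$ with $|\tilde\varphi-\varphi(a)|\le\tau$, and solve
\[
(\kappa_{a+\tau}+\ddb v)^n=c\,e^{-\tilde\varphi/\tau}\mu,\qquad\sup v=0 .
\]
By \cite{GP}, $v$ is the potential of a conical metric, smooth off $D$. The hypotheses bound $|\log c|$. By H\"older's inequality they also bound the density in $L^q(\omega_0^n)$ for some $q>1$. So $|v|\le C$ by Ko\l odziej's estimate \cite{Ko}. Put
\[
\underline\varphi=(1-t/\tau)\varphi(a)+(t/\tau)v+n(t\log(t/\tau)-t)-(1+|\log c|)t .
\]
Then $\kappa_{a+t}+\ddb\underline\varphi\ge(t/\tau)(\kappa_{a+\tau}+\ddb v)$, and therefore
\[
\log\frac{(\kappa_{a+t}+\ddb\underline\varphi)^n}{\mu}\ge n\log\frac t\tau+\log c-1-\frac{\varphi(a)}\tau\ge\partial_t\underline\varphi .
\]
Comparison finishes the proof.
\end{proof}

\begin{prop}\label{C11}
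Let $\varphi$ be a conical solution on $[a,b]\subset[0,T_0]$ with $|\varphi|\le B$. Then $K^{-1}\hat\omega_t\le\omega\le K\hat\omega_t$ on $[a+\eps,b]$, where $K=K(B,\eps)$.
\end{prop}
\begin{proof}
Put $u=\varphi-\psi$, $\sigma=t-a$ and $\Theta=\tr_\omega\hat\omega_t$. We have
\[
\Box u=\dot\varphi-n+\Theta,\qquad|\Box\dot\varphi|=|\tr_\omega\chi|\le C\Theta,\qquad\Theta\ge ce^{-\dot\varphi/n}.
\]
As in \cite{ST}, for large $A$ this gives
\begin{align*}
\Box(\sigma\dot\varphi-Au)&\le(1-A)\dot\varphi+An-\Theta,\\
\Box(\dot\varphi+Au-n\log\sigma)&\ge\Theta+ce^{-\dot\varphi/n}-C/\sigma .
\end{align*}
At a maximum of the first function with $\sigma>0$, we get $\dot\varphi\le C$. At a minimum of the second, $\dot\varphi\ge n\log\sigma-C$. Hence $n\log\sigma-C\le\dot\varphi\le C/\sigma$ everywhere. Replacing $a$ by $a+\eps/2$, we may assume $|\dot\varphi|\le C$.

Take finitely many charts $U_l$ with flat cone metrics $\omega_{(l)}$. Take cutoffs $0\le\eta_l\le1$ in $C_c^\infty(U_l)$ such that the sets $\{\eta_l=1\}$ cover $M$. The $\omega_{(l)}$ are uniformly equivalent on overlaps, so we can fix $A$ with $|\log\tr_{\omega_{(l)}}\omega-\log\tr_{\omega_{(l')}}\omega|\le A-1$ there. Put
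\[
\Lambda_l=\log\tr_{\omega_{(l)}}\omega+A\eta_l .
\]
At each point, $\max_l\Lambda_l$ is attained by an index with $\eta_l>0$. Since $\omega_{(l)}$ is flat, the parabolic Aubin-Yau inequality \cite{SW} gives $\Box\log\tr_{\omega_{(l)}}\omega\le0$. The bound on $\dot\varphi$ gives $\Lambda_l\le C+(n-1)\log\Theta$. Thus, for large $A'$,
\[
\Box(\sigma\Lambda_l-A'u)\le C+(n-1)\log\Theta-2\Theta .
\]
Maximize $\sigma\Lambda_l-A'u$ over $l$, $x$ and $t$. At the maximum, either $\sigma=0$ or $\Theta\le C$. So $\sigma\Lambda_l\le C$ everywhere. This is the upper bound for $\omega$, and the lower bound follows from $|\dot\varphi|\le C$.
\end{proof}

\section{Long time existence and proof of Theorem \ref{main}}\label{sec3}
Here we assume Theorem \ref{local}. It applies in charts to
\[
\phi=\varphi+\psi_0+t\log(\mu/\omega_\beta^n),
\]
where $\psi_0$ is a local potential of $\omega_0$. Note that $\phi-\varphi$ is smooth.

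\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: H\"older initial metrics.} Theorem \ref{GS}(ii) gives a conical solution for a short time. Suppose it exists on $[0,T_1)$ with $T_1\le T_0$. By \eqref{C0}, Proposition \ref{C11} and Theorem \ref{local}(a),(b), it extends to $t=T_1$, and $\omega(T_1)$ is a $C^{\alpha_*,\beta}$ metric. Theorem \ref{GS}(ii) continues it past $T_1$, and off $D$ the result is smooth by parabolic regularity. So the solution exists on $[0,T)$.

\emph{Step 2: the maximal flow.} By Demailly's regularization \cite{De}, $\varphi_0$ is a decreasing limit of smooth K\"ahler potentials. Add $2^{-k}$ and a sufficiently small multiple of $\psi$ to the $k$-th one. We obtain potentials $\varphi_k(0)$ of H\"older conical metrics which decrease to $\varphi_0$. By comparison, the solutions $\varphi_k$ decrease to a limit $\varphi$. By comparison and Dini's lemma, $\varphi$ does not depend on the approximation.

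Berndtsson's openness theorem \cite{Be} says that if $u$ is plurisubharmonic and $e^{-u}\in L^1_{loc}$, then $e^{-qu}\in L^1_{loc}$ for some $q>1$. Apply it to $\varphi_0/t+\sum(1-\beta_j)\log|S_j|^2$. It shows that $\{t>0:e^{-\varphi_0/t}\in L^1(\mu)\}$ is an open half-line $(t_*,\infty)$.

Let $t_*<\tau<T_0$. Proposition \ref{lower} bounds $\varphi_k(\tau)$ from below, uniformly in $k$. Then \eqref{C0}, Proposition \ref{C11} and Theorem \ref{local}(b) give uniform estimates on compact subintervals of $(\tau,T_0]$. Hence $\varphi$ is a conical solution on $(t_*,T)$. Items 1--5 follow from Theorem \ref{local}. For item 2 use $Ric=-\ddb\dot\phi$, and for item 4 use a partition of unity.

Conversely, $\int e^{\dot\varphi_k}\mu=\int\kappa_t^n\le C$. Jensen's inequality in $t$ gives
\[
\int e^{(\varphi_k(\tau)-\varphi_k(0))/\tau}\mu\le C .
\]
If $\varphi(\tau)$ is bounded, then $\varphi_k(\tau)\ge-C$, and monotone convergence yields $e^{-\varphi_0/\tau}\in L^1(\mu)$.

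\emph{Step 3: zero Lelong numbers.} We use the uniform Skoda theorem \cite{Ze}: on an $L^1$-compact family of $C\omega_0$-plurisubharmonic functions $u$ with zero Lelong numbers, $\int e^{-Au}\omega_0^n$ is bounded for each $A$. By H\"older's inequality, so is $\int e^{-Au}\mu$. In particular $t_*=0$. Proposition \ref{lower} gives $(1-t/\tau)\varphi_0-o(1)\le\varphi(t)\le\varphi_k(t)$, so $\varphi(t)\to\varphi_0$ in $L^1$.

Now let $\varphi$ and $\varphi'$ be any two conical solutions tending to $\varphi_0$ in $L^1$, and fix a small $\tau>0$. By the uniform Skoda theorem, Proposition \ref{lower} applies to $\varphi'$ uniformly for small $a>0$. Letting $a\to0$, we obtain
\[
\varphi'(s)\ge(1-s/\tau)\varphi_0-\eps(s),\qquad\eps(s)\to0\ \text{ as }s\to0 .
\]
For $0<t\le T_0-\tau$, put $\underline\varphi(t)=(1-s/\tau)\varphi(t)+(s/\tau)\psi-Cst$. Then
\[
\kappa_{t+s}+\ddb\underline\varphi=(1-s/\tau)\omega(t)+(s/\tau)\hat\omega_{t+\tau}.
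\]
By concavity, for large $C$, $\underline\varphi$ is a subsolution of the equation solved by $\varphi'(t+s)$. Since $\varphi'(s)$ is continuous, Hartogs' lemma gives
\[
\limsup_{t\to0}\ \sup_M\big(\underline\varphi(t)-\varphi'(t+s)\big)\le\eps(s)+Cs .
\]
By comparison, this bound holds for all $t$. Letting $s\to0$ gives $\varphi\le\varphi'$, and equality follows by symmetry.
\end{proof}

\section{Weak subsolutions and a linear decay estimate}\label{sec4}
In Sections \ref{sec4}--\ref{sec8}, $\omega$ is as in Theorem \ref{local}. Its matrix in the coordinates $\xi$ is $g$, and $f=\log\det g$. The connection $\nabla$, norms and integrals are those of $\omega_\beta$. We write $\|\cdot\|_Q$ for the root mean square over $Q$. Unless indicated otherwise, $c$ and $C$ depend only on $n,\beta,K$.

Continuation around $\{z_j=0\}$ multiplies $\xi_j$ by $e^{2\pi\sqrt{-1}\beta_j}\ne1$ when $j\le p$. So the parallel real $(1,1)$-forms on $B_r(0)\setminus D$ are the constant Hermitian matrices $P$ whose mixed entries vanish. Each positive $P$ is the pull-back of $\omega_\beta$ by a linear map preserving the components of $D$. For such $P$,
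\begin{equation}\label{evol}
\begin{gathered}
\partial_tg_{j\bar k}=\partial_j\partial_{\bar k}f,\qquad\Box f=0,\\
\Box\tr_Pg=-P^{j\bar k}g^{a\bar d}g^{c\bar b}\partial_jg_{a\bar b}\,\partial_{\bar k}g_{c\bar d}.
\end{gathered}
\end{equation}

The operator $\Box$ is in divergence form only with respect to a time dependent volume. We therefore use instead
\[
Lu=\partial_tu-\operatorname{Re}\partial_j(g^{j\bar k}\partial_{\bar k}u)=\Box u+\operatorname{Re}g^{j\bar k}f_ju_{\bar k}.
\]
The second equality follows from the K\"ahler condition. In polar coordinates, $L$ is a uniformly parabolic divergence form operator with bounded measurable coefficients. Moser's local sup bound for subsolutions and the weak Harnack inequality for supersolutions apply to it, also in the presence of a bounded drift \cite{Tr}.

As $D$ has real codimension two, there are cutoffs $\zeta_\eps$ which vanish near $D$ and satisfy $\zeta_\eps\to1$ and $\|\nabla\zeta_\eps\|_{L^2}\to0$. Suppose $u\ge0$ and $Lu\le C|\nabla u|$ off $D$. If $u$ is bounded, testing with $u\eta^2\zeta_\eps^2$, for a cutoff $\eta$, gives $\nabla u\in L^2_{loc}$. If $u\in L^\infty_tL^2_x$ and $\nabla u\in L^2$, multiplying test functions by $\zeta_\eps$ shows that the inequality holds weakly across $D$. We use these two facts freely.

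\begin{lem}\label{W}
Let $P$ be parallel with $K^{-1}\le P\le K$. There is a function $W_P$ such that, weakly across $D$,
\[
c|g-P|^2\le W_P\le C|g-P|^2,\qquad LW_P\le-c|\nabla g|^2 .
\]
Moreover, for $r\le1$,
\begin{equation}\label{cacc}
\sup_{Q_{r/2}}|g-P|+r\|\nabla g\|_{Q_{r/2}}\le C\|g-P\|_{Q_r}.
\end{equation}
\end{lem}
\begin{proof}
Put $s=f-\log\det P$ and
\[
W_P=(\tr_Pg-n-s)+A(e^s-1-s).
\]
The first bracket is $\sum(\lambda_j-1-\log\lambda_j)$, where the $\lambda_j$ are the eigenvalues of $P^{-1}g$. This gives the two-sided bound, and also $|\nabla W_P|\le C|g-P||\nabla g|$. By \eqref{evol},
\begin{gather*}
L(\tr_Pg-n-s)\le-c|\nabla g|^2+C|\nabla f||\nabla g|,\\
L(e^s-1-s)=-g^{j\bar k}f_jf_{\bar k}.
\end{gather*}
For large $A$ we get $LW_P\le-c|\nabla g|^2$ off $D$. Test this with $\eta^2\zeta_\eps^2$, where $\eta$ vanishes near the parabolic boundary of $Q_r$, and let $\eps\to0$. We obtain
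\[
\iint\eta^2|\nabla g|^2\le C\iint|g-P|^2\big(|\nabla\eta|^2+|\partial_t\eta^2|\big).
\]
So the inequality extends across $D$, and the gradient term in \eqref{cacc} is controlled. Moser's bound for $W_P$ controls the other term.
\end{proof}

\begin{lem}\label{linear}
Let $P$ be as above. Let $H$ be a real $(1,1)$-form with $\partial_tH=\Delta_PH$ on $Q_1\setminus D$, where $\Delta_P=P^{j\bar k}\nabla_j\nabla_{\bar k}$. Suppose $H\in L^\infty_tL^2_x$ and $\nabla H\in L^2$. Then, with $P'$ ranging over parallel forms,
\[
\inf_{P'}\|H-P'\|_{Q_s}\le Cs^{\alpha_*}\|H\|_{Q_1},\qquad s\le1 .
\]
\end{lem}
\begin{proof}
A linear change of coordinates makes $P=I$, and distorts cylinders by a bounded factor. The function $|H|$ is a weak subsolution of the heat equation. By Moser's bound and rescaling, it suffices to prove the estimate $Cs^{\alpha_*}$ when $|H|\le1$ on a neighbourhood of $\overline{Q_1}$ in $\{t<0\}$.

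Let $u$ be an entry of $H$. Its frequencies in $\theta_j$, $j\le p$, are $k+e_j\beta_j$ with $k\in\mathbb Z$ and a fixed $e_j\in\{0,\pm1\}$. Every nonzero frequency has modulus at least $\alpha_*\beta_j$. Let $\Pi_j$ be the average over $\theta_j$ if $e_j=0$, and $\Pi_j=0$ otherwise. Write $u=u_0+\sum_{j\le p}u_j$, where
\[
u_0=\Pi_p\cdots\Pi_1u,\qquad u_j=(1-\Pi_j)\Pi_{j-1}\cdots\Pi_1u .
\]
Each piece is a bounded solution of the heat equation off $D$.

The function $u_0$ vanishes if the entry is mixed. Otherwise it is independent of $\theta_1,\dots,\theta_p$, so it solves the Euclidean heat equation in polar coordinates. Being bounded, it extends smoothly across $D$. Its oscillation on $Q_s$ is thus at most $Cs$.

For $1\le j\le p$, let $N=(\int_0^{2\pi}|u_j|^2d\theta_j)^{1/2}$. Recall that
\[
4\Delta_I=\sum_k\big(\partial_{r_k}^2+r_k^{-1}\partial_{r_k}+\beta_k^{-2}r_k^{-2}\partial_{\theta_k}^2\big).
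\]
The frequency bound shows that, where $N>0$,
\[
\mathcal MN\le0,\qquad\mathcal M:=4\partial_t-4\Delta_I+\alpha_*^2r_j^{-2}.
\]
We have $\mathcal Mr_j^{\alpha_*}=0$ and $\mathcal M(-r_j^2)\ge3$. Hence
\[
b=2n(2r_j^{\alpha_*}-r_j^2)+\sum_{k\ne j}r_k^2-t
\]
satisfies $\mathcal Mb\ge0$. Also $b\ge1$ on the parabolic boundary of $Q_1$. The maximum principle, with $-\eps\sum_{k\le p}\log r_k$ added to $b$, gives $N\le Cb$. On $Q_s$ we have $b\le Cs^{\alpha_*}$, and the lemma follows.
\end{proof}

\section{The endpoint H\"older estimate and proof of Theorem \ref{liou}}\label{sec5}
Define
\[
E(X,r)=\inf_P\sup_{Q_r(X)\setminus D}|g-P|,
\]
where $P$ runs over the time independent parallel forms on $B_r(x)\setminus D$. This quantity is bounded, scale invariant, and monotone under inclusion of cylinders. Write $E(r)=E(0,r)$.

Let $\bar g_r$ be the mean of $g$ over $Q_r$ with its mixed entries deleted. It is the $L^2$ projection of $g$ to the parallel forms, and $K^{-1}\le\bar g_r\le K$. Put $e(r)=\|g-\bar g_r\|_{Q_r}$. Using \eqref{cacc} for the second inequality, we have
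\begin{equation}\label{Ee}
\sup_{Q_r}|g-\bar g_r|\le2E(r),\qquad E(r/2)\le Ce(r).
\end{equation}

\begin{lem}\label{small}
For each $\eps>0$ there is $r_0=r_0(\eps,n,\beta,K)>0$ with $E(r_0)\le\eps$.
\end{lem}
\begin{proof}
Let $W=W_I$ and $m(r)=\sup_{Q_r}W$. Fix $\sigma,r\le\frac14$ and $\delta>m(4r)-m(\sigma r)$, with $\delta\le1$. The function $u=m(4r)-W+\delta$ is positive and bounded on $Q_{4r}$. It satisfies $Lu\ge c|\nabla g|^2$ and $\inf_{Q_{\sigma r}}u\le2\delta$. By the weak Harnack inequality, its mean over $B_{3r}\times(-9r^2,-2\sigma^2r^2)$ is at most $C_\sigma\delta$.

Let $\eta$ be supported in this last cylinder and equal to $1$ on $Q'=B_{2r}\times(-r^2,-3\sigma^2r^2)$. Test the inequality for $u$ with $\eta^2u^{-1/2}$. The term $\eta^2u^{-3/2}|\nabla u|^2$ has the good sign and absorbs the cross term, leaving
\[
\iint\eta^2u^{-1/2}|\nabla g|^2\le C\iint u^{1/2}\big(|\nabla\eta|^2+|\partial_t\eta^2|\big).
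\]
Thus $r^2\|\nabla g\|_{Q'}^2\le C_\sigma\delta^{1/2}$.

Let $P(t)$ be the spatial mean of $g(t)$ against a bump function on $B_{2r}$, with mixed entries deleted. Then
\[
\int_{B_r}|g(t)-P(t)|^2\le Cr^2\int_{B_{2r}}|\nabla g(t)|^2 .
\]
For unmixed entries this is Poincar\'e's inequality. For mixed entries it is Wirtinger's inequality on the $\theta_j$-circles, on which there is no zero frequency. Integrating by parts once in $\partial_tg_{j\bar k}=\partial_j\partial_{\bar k}f$ shows that $P(t)$ oscillates by at most $Cr\|\nabla g\|_{Q'}$ over the time interval of $Q'$. Finally, $Q_r\setminus Q'$ has relative volume $3\sigma^2$. Therefore
\[
e(r)^2\le C\sigma^2+C_\sigma\delta^{1/2}.
\]

Choose $\sigma$ small and then $\delta$ small. For $r=\frac14(\sigma/4)^k$, $k\ge0$, the differences $m(4r)-m(\sigma r)$ are nonnegative and have sum at most $C$. So one of them is less than $\delta$ for some $k\le C/\delta$. Now use \eqref{Ee} and the monotonicity of $E$.
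\end{proof}

\begin{prop}\label{vertex}
For $r\le1$ we have $E(r)\le Cr^{\alpha_*}E(1)$.
\end{prop}
\begin{proof}
Suppose $P$ is parallel, $K^{-1}\le P\le K$, and $|g-P|\le\eps$ on $Q_{2r}$. Put $h=g-P$ and $q=f-\log\det P-\tr_Ph$. Then $|\nabla q|\le C\eps|\nabla g|$. The K\"ahler condition gives $\partial_j\partial_{\bar k}\tr_Ph=\Delta_Ph_{j\bar k}$. Hence
\[
(\partial_t-\Delta_P)h_{j\bar k}=\partial_j\partial_{\bar k}q .
\]
The right side is the divergence of an $L^2$ tensor. Let $v$ be the weak solution of the same equation on $Q_r$ with zero initial value and with values in $H^1_0(B_r\setminus D)$. The energy inequality and \eqref{cacc} give
\begin{equation}\label{v}
\|v\|_{Q_r}\le Cr\|\nabla q\|_{Q_r}\le C\eps^2 .
\end{equation}
Lemma \ref{linear} applies to $h-v$ after rescaling.

\emph{Step 1: a smaller exponent.} Take $P=\bar g_{2r}$ and $\eps=2E(2r)$. Lemma \ref{linear}, \eqref{Ee} and \eqref{v} give, after renaming $r$,
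\[
E(\vartheta r)\le C\vartheta^{\alpha_*}E(r)+C\vartheta^{-n-1}E(r)^2,\qquad\vartheta\le\tfrac14 .
\]
Let $\alpha=\frac34\alpha_*$. Choose $\vartheta$, and then $\eps_0$, so that $E(r)\le\eps_0$ implies $E(\vartheta r)\le\vartheta^\alpha E(r)$. Iterating from the scale given by Lemma \ref{small}, we obtain $E(r)\le Cr^\alpha E(1)$. Consequently $\bar g_r$ converges to some $P_0$ as $r\to0$, and
\[
\sup_{Q_r}|g-P_0|\le Cr^\alpha E(1).
\]

\emph{Step 2: the endpoint.} Now keep $P=P_0$ fixed. Let $v_k$ be the solution $v$ on $Q_{2^{-k}}$, $k\ge1$. By \eqref{v} and $E(1)\le C$, its root mean square is at most $C2^{-2k\alpha}E(1)$. On $Q_{2^{-l}}$ we have
\[
h=(h-v_1)+\sum_{k=1}^{l-1}(v_k-v_{k+1})+v_l .
\]
The form $h-v_1$ solves the homogeneous equation on $Q_{1/2}$, and $v_k-v_{k+1}$ solves it on $Q_{2^{-k-1}}$. Apply Lemma \ref{linear} to each of them. Since $2\alpha>\alpha_*$,
\[
e(2^{-l})\le CE(1)\Big(2^{-l\alpha_*}+\sum_{k=1}^{l}2^{-(l-k)\alpha_*}2^{-2k\alpha}\Big)\le C2^{-l\alpha_*}E(1).
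\]
The proposition follows from \eqref{Ee}.
\end{proof}

\begin{prop}\label{all}
If $Q_R(X)\subset Q_1$ and $r\le R$, then $E(X,r)\le C(r/R)^{\alpha_*}E(X,R)$.
\end{prop}
\begin{proof}
Order the singular factors so that $d_j=r_j(x)$ satisfy $d_1\le\dots\le d_p$. Put $d_0=0$ and $d_{p+1}=\infty$. Fix $c_0=c_0(\beta)\in(0,1)$ such that a branch of $\xi_j$ maps the disc of radius $c_0d_j$ about $x_j$ isometrically to a Euclidean disc. Let $X^k$ be $X$ with its first $k$ coordinates replaced by zero. At scales below $c_0d_{k+1}$, the point $X^k$ is the origin of a model with $k$ singular factors. So Proposition \ref{vertex} applies there, with the same $\alpha_*$.

Suppose $2d_k\le s\le s'\le\min(R,c_0d_{k+1})$. If $4s\le s'$, then
\[
E(X,s)\le E(X^k,2s)\le C(s/s')^{\alpha_*}E(X^k,s'/2)\le C(s/s')^{\alpha_*}E(X,s').
\]
If $4s>s'$, the inequality between the outer terms holds by monotonicity. The remaining scales lie in the $p$ intervals $[c_0d_k,2d_k]$, and monotonicity crosses each of them at the cost of a fixed factor. Multiplying at most $2p+1$ such inequalities proves the claim.
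\end{proof}

\begin{proof}[Proof of Theorem \ref{local}(a)]
At interior points, $E(X,s)\le Cs^{\alpha_*}$. This is the H\"older estimate for the unmixed entries.

Consider a mixed entry with an index $j\le p$. Since $B_{2r_j}(x)$ contains loops around $\{z_j=0\}$, this entry vanishes for every form parallel there. So its modulus is at most $Cr_j^{\alpha_*}$. Take two points at parabolic distance $s$. If $r_j\le Cs$ for such an index, both values are $O(s^{\alpha_*})$. Otherwise, the component in the polar frame is the entry in the coordinates $\xi$ times a phase. For each such index $j$, the phase varies by $O(s/r_j)$ between the two points, and $r_j^{\alpha_*}s/r_j\le Cs^{\alpha_*}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liou}]
By scaling, $E(r)\le C(r/R)^{\alpha_*}$ for all $R\ge r$. Letting $R\to\infty$ shows that $g$ is parallel and independent of time.
\end{proof}

\section{Bootstrapping}\label{sec6}
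\begin{proof}[Proof of Theorem \ref{local}(b)]
We use induction on the order of $V$, shrinking the cylinder slightly at each step. For order zero, $\Box\phi=f-n$ is H\"older by (a), and Theorem \ref{GS}(i) applies.

In the coordinates $(\log z_1,\dots,\log z_p,w,t)$, the conormal fields have constant coefficients. In these coordinates $\dot\phi$ equals the logarithm of the determinant of the complex Hessian of $\phi$, plus an affine function. Differentiate this equation. Off $D$, we find that $\Box V\phi$ is a constant plus a linear combination of terms
\[
\tr\big(g^{-1}\partial\bar\partial V_1\phi\cdots g^{-1}\partial\bar\partial V_k\phi\big),
\]
where each $V_i$ has lower order than $V$. By induction, $\Box V\phi\in C^{\alpha,\frac\alpha2,\beta}$. The function $V\phi$ is bounded, because $|V\phi|\le C(|\nabla V'\phi|+|\partial_tV'\phi|)$ for some $V'$ of lower order. Theorem \ref{GS}(i), in its form for bounded solutions, completes the induction.
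\end{proof}

\section{Asymptotic expansions along the divisor}\label{sec7}
Write $z=(z_1,\dots,z_p)$ and $y=(w,t)$, and fix $\alpha<\alpha_*$. Let $\delta_\lambda$ be the dilation $r_j\mapsto\lambda r_j$, $j\le p$. Its generator $\cR=\sum_{j\le p}r_j\partial_{r_j}$ is a combination of conormal fields.

\begin{Def}\label{phg}
We say $u\in\cA^\gamma$ if, for every conormal derivative $V$ and every $\gamma'<\gamma$,
\[
|(Vu)(\delta_\lambda\,\cdot\,,y)|_{C^{\alpha,\beta}(\frac12<\rho<2)}=O(\lambda^{\gamma'})\qquad\text{as }\lambda\to0,
\]
locally uniformly in $y$. The space $\cB^\gamma$ is defined in the same way with $C^{2,\alpha,\beta}$ norms.

A \emph{term of degree $\nu$} is an element of $\cA^\nu$ (or $\cB^\nu$) annihilated by a power of $\cR-\nu$. It is a polynomial in $\log\rho$ with coefficients homogeneous of degree $\nu$. The space $\cA^\gamma_\ph$ consists of the sums of an element of $\cA^\gamma$ and finitely many terms with degrees in $\mathbb Z+\sum\mathbb N\beta_j^{-1}$. The space $\cB^\gamma_\ph$ is defined likewise. The expansion \eqref{exp} means that $\phi\in\cB^\gamma_\ph$ for all $\gamma$.
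\end{Def}

The terms of degree less than $\gamma$ are uniquely determined. Degrees add under multiplication in the spaces $\cA$. If $u\in\cB^{\gamma+2}_\ph$, the components of $\partial\bar\partial u$ lie in $\cA^\gamma_\ph$, while $\dot u$ and the tangential components lie in $\cA^{\gamma+2}_\ph$.

Suppose that all conormal derivatives of a function $u$ are H\"older up to $\{z=0\}$. Then $u(0,y)$ is smooth and
\begin{equation}\label{trace}
u-u(0,y)\in\cA^\alpha .
\end{equation}
Indeed, every conormal derivative of the difference vanishes at $z=0$. This is because a nonzero limit of $r_j\partial_{r_j}v$ would make $v$ unbounded, and $\partial_{\theta_j}v$ has mean zero on circles.

By (a), (b) and \eqref{trace}, we can write $g=P(y)+h$. Here $P$ is smooth and positive with zero mixed entries, and the components of $h$ lie in $\cA^\alpha$. Put
\[
\Delta_\perp=\sum_{j\le p}P_{j\bar j}(y)^{-1}\partial_{\xi_j}\partial_{\bar\xi_j}.
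\]

\begin{lem}\label{lift}
If $\gamma>0$ and $\Delta_\perp\phi\in\cA^\gamma_\ph$, then $\phi\in\cB^{\gamma+2}_\ph$.
\end{lem}
\begin{proof}
Put $\ell=\gamma+2$. Below, $\ell'<\ell$ is arbitrarily close to $\ell$, and all estimates are locally uniform in $y$. Since $\Delta_\perp\cR=(\cR+2)\Delta_\perp$, there is a polynomial $b_1$ with roots less than $\ell$ such that $u_1=b_1(\cR)\phi$ satisfies $\Delta_\perp u_1\in\cA^\gamma$. By (b), all conormal derivatives of $u_1$ are bounded.

Fix $y$, and rescale the $z_j$ so that $P_{j\bar j}=1$. Consider the Laplacian of the link $\{\rho=1\}$. The functions
\[
\prod_{j\le p}r_j^{|m_j|/\beta_j+2k_j}e^{\sqrt{-1}m_j\theta_j},\qquad m_j\in\mathbb Z,\ k_j\in\mathbb N,
\]
span a dense subspace of $L^2$ of the link, and the Laplacian acts triangularly on them. So its eigenvalues are $-\nu(\nu+2p-2)$, with $\nu=\sum|m_j|/\beta_j+2k$ and $k\in\mathbb N$. Let $b_0(x)=\prod_{\nu<\ell}(x-\nu)$, the product being over these $\nu$, and put $u=b_0(\cR)u_1$. We claim that $u\in\cB^\ell$.

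On each level set of $\rho$, both $u_1$ and $u$ have bounded gradient and bounded Laplacian. We may therefore expand them in eigenfunctions. Put $s=\log\rho$. A coefficient $a(s)$ of $u_1$ with $\nu<\ell$ satisfies
\[
(\partial_s-\nu)(\partial_s+\nu+2p-2)a=O(e^{\ell's}),
\]
together with all derivatives. As $a$ is bounded for $s\to-\infty$, we get $a=ce^{\nu s}+O(e^{\ell's})$, again with derivatives. So the corresponding coefficient of $u$ is $O(e^{\ell's})$.

Let $N(s)$ be the $L^2$ norm of the remaining part of $u$. It is bounded, and where it is positive
\[
N''+(2p-2)N'-\ell(\ell+2p-2)N\ge-Ce^{\ell's}.
\]
Comparison with $Ae^{\ell's}-\eps s$ gives $N=O(e^{\ell's})$. Moser's estimate on annuli now yields $u=O(\rho^{\ell'})$.

All conormal derivatives of $u$ are bounded. Interpolation on unit cubes in the coordinates $(\log z,y)$ therefore gives $Vu=O(\rho^{\ell'})$ for every $V$ and every $\ell'<\ell$. The commutator $[\Delta_\perp,V]$ is a sum of operators $c(y)\partial_{\xi_j}\partial_{\bar\xi_j}V'$, with $V'$ of lower order. The claim follows by induction on the order of $V$, applying Theorem \ref{GS}(i) to time independent functions on rescaled annuli.

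For $\nu<\ell$, the operator
\[
v\mapsto\int_0^1\lambda^{-\nu-1}\,v\circ\delta_\lambda\,d\lambda
\]
is a right inverse of $\cR-\nu$ on $\cB^\ell$. Hence there is $\tilde u\in\cB^\ell$ with $b_0b_1(\cR)\tilde u=u$. The difference $\phi-\tilde u$ is annihilated by $b_0b_1(\cR)$. So it is a finite sum of terms, whose degrees are roots of $b_0b_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}(c)]
By \eqref{trace}, $\Delta_\perp\phi\in\cA^\alpha_\ph$. So $\phi\in\cB^{2+\alpha}_\ph$ by Lemma \ref{lift}.

Suppose $\phi\in\cB^{2+\gamma}_\ph$ with $\gamma\ge\alpha$. Then $h\in\cA^\gamma_\ph\cap\cA^\alpha$, so all terms of $h$ have degree at least $\alpha$. The equation $\dot\phi=f$ reads
\[
\Delta_\perp\phi=\dot\phi-\sum_{a,b>p}P^{a\bar b}\phi_{a\bar b}+n-\log\det P-q(y,h),
\]
where $q$ is smooth and vanishes to second order at $h=0$. By Taylor's formula, $q(y,h)\in\cA^{\gamma+\alpha}_\ph$. The other summands on the right lie in $\cA^{\gamma+2}_\ph$. Lemma \ref{lift} gives $\phi\in\cB^{2+\gamma+\alpha}_\ph$, and we iterate. No negative degree occurs, since $\phi$ is bounded.
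\end{proof}

\begin{proof}[Proof of Theorem \ref{local}(d)]
Now $p=1$. Write $\beta=\beta_1$, $x=|z|^{2\beta}$ and $Z=z\partial_z$, and let $G=(\phi_{a\bar b})_{a,b>1}$ be the tangential block. The Schur complement formula turns $\dot\phi=f$ into
\begin{equation}\label{schur}
Z\bar Z\phi=\beta^2x\,\frac{e^{\dot\phi}}{\det G}+G^{a\bar b}\,\partial_{\bar b}(Z\phi)\,\partial_a(\bar Z\phi).
\end{equation}
Let $\mathcal P$ be the ring of polynomials in $z,\bar z,x$ with coefficients smooth in $y$. Let $\phi_\nu$ be the term of degree $\nu$ in \eqref{exp}. We prove by induction that $\phi_\nu\in\mathcal P$. By \eqref{trace}, $\phi_0=\phi(0,y)\in\mathcal P$, and the degree zero part of $G$ is positive definite.

Let $\nu>0$. None of $x$, $Z\phi$, $\bar Z\phi$ has a term of degree zero. So the degree $\nu$ part of the right side of \eqref{schur} involves only the $\phi_{\nu'}$ with $\nu'<\nu$, which lie in $\mathcal P$. Since
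\[
Z\mathcal P\subset z\mathcal P+x\mathcal P,\qquad\bar Z\mathcal P\subset\bar z\mathcal P+x\mathcal P,
\]
this part lies in the ideal $x\mathcal P+z\bar z\mathcal P$. On the other hand,
\[
Z\bar Z(z^a\bar z^bx^k)=(a+\beta k)(b+\beta k)\,z^a\bar z^bx^k,
\]
and the coefficient is nonzero for every monomial in that ideal. Thus $\phi_\nu$ differs from an element of $\mathcal P$ by a term of degree $\nu$ which is harmonic in $z\ne0$. Such a term is bounded near $0$, so it extends harmonically. It therefore has the form $c(y)z^a+c'(y)\bar z^a$, and the induction is complete.

By Borel's lemma, there is a smooth function $\Phi_0(z,x,y)$ whose Taylor series at $z=x=0$ is $\sum\phi_\nu$. The difference $\phi-\Phi_0(z,|z|^{2\beta},y)$ is $O(|z|^N)$ for every $N$, with all conormal derivatives. So it is a smooth function of $(z,y)$, and we add it to $\Phi_0$.
\end{proof}

\section{Bounded curvature when all $\beta_j\le\frac12$}\label{sec8}
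\begin{proof}[Proof of Theorem \ref{local}(e)]
We work on interior cylinders. Here $\alpha_*=1$, so Proposition \ref{all} gives $|\nabla g|\le C$.

First, $Rm$ is locally bounded off the singular set $\Sigma$ of $D$. Indeed, near a point of $D\setminus\Sigma$, part (d) writes $\phi$ as a smooth function composed with the holomorphic map $F=(\xi_1^{1/\beta_1},\xi_1,w)$. The first two derivatives of $F$ are bounded, since $1/\beta_1\ge2$. The derivatives $\phi_{ij\bar k\bar l}$ involve no higher derivative of $F$, so they are bounded.

Let $\Psi=g^{-1}\partial g$ be the difference of the connections of $\omega$ and $\omega_\beta$. With norms and derivatives taken with respect to $g$, the standard formulas \cite{SW} give
\begin{gather*}
\Box|\Psi|^2=-|\nabla^g\Psi|^2-|Rm|^2,\\
\Box|Rm|^2\le-|\nabla^gRm|^2-|\bar\nabla^gRm|^2+C|Rm|^3 .
\end{gather*}
Hence, for large $A$, the function
\[
U=(1+|Rm|^2)^{1/2}+A|\Psi|^2
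\]
satisfies $\Box U\le0$. As $\nabla f$ is bounded, $LU\le C|\nabla U|$ off $D$. By local boundedness, this holds weakly off $\Sigma$.

Since $\Psi$ is bounded, testing the equation for $|\Psi|^2$ with $\eta^2\zeta_\eps^2$ gives $\|U\|_{Q_s(X)}\le C/s$. Let $d_\Sigma$ be the distance to $\Sigma$. Moser's bound on cylinders of size $c\,d_\Sigma$ gives $U\le C/d_\Sigma$.

The set $\Sigma$ has real codimension four. So $U\in L^\infty_tL^2_x$. Moreover, for a cutoff $\zeta'_\eps$ at distance $\eps$ from $\Sigma$,
\[
\iint U^2|\nabla\zeta'_\eps|^2\le C\eps^{-2}\eps^{-2}\eps^4=C .
\]
Testing with $U\eta^2(\zeta_\eps')^2$ therefore gives $\nabla U\in L^2_{loc}$. So $U$ is a weak subsolution across all of $D$. Moser's bound at unit scale now gives $U\le C$.
\end{proof}

\section{Exponential convergence when $C_{1,\beta}$ is negative or zero}\label{sec9}
\begin{proof}[Proof of Theorem \ref{conv}]
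Choose $\Omega$ with $\chi=-\lambda\omega_0$ and $\int\mu=\int\omega_0^n$. The normalized flow is
\[
\dot\varphi=\log\frac{(\omega_0+\ddb\varphi)^n}{\mu}+\lambda\varphi .
\]
It exists for all $t>0$ by Theorem \ref{main}. By \cite{GP}, it has a static conical solution $\varphi_{KE}$. The maximum principle gives $|\varphi-\varphi_{KE}|\le Ce^{\lambda t}$ for $t\ge1$. On each interval $[k,k+2]$, the flow is a fixed rescaling of \eqref{flow} with the same background data. So the bounds of Proposition \ref{C11} and Theorem \ref{local}(a),(b) are uniform for $t\ge2$.

If $\lambda=-1$, we already have exponential convergence in $C^0$. If $\lambda=0$, then $\Box\dot\varphi=0$, and in charts $\Box$ differs from $L$ by a bounded drift. The Harnack inequality on a finite cover shows that $\operatorname{osc}\dot\varphi$ drops by a fixed factor in unit time. Since $\int e^{\dot\varphi}\mu=\int\mu$, the function $\dot\varphi$ vanishes somewhere at each time. So $|\dot\varphi|\le Ce^{-ct}$, and $\varphi$ converges exponentially in $C^0$ to a static solution.

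In both cases, interpolation with the uniform bounds in logarithmic coordinates gives exponential $C^0$ convergence of every conormal derivative. Interpolation with the $C^{2,\alpha',\beta}$ bounds, for $\alpha<\alpha'<\alpha_*$, gives it in $C^{2,\alpha,\beta}$.
\end{proof}

\section{Appendix: optimality}
Let $D$ be a smooth conic in $M=\mathbb{CP}^2$, and let $\frac12<\beta<1$. The sequence
\[
0\to TD\to TM|_D\to N_D\to0
\]
does not split holomorphically, since on $D\cong\mathbb{CP}^1$ we have $TM|_D=\mathcal O(3)^{\oplus2}$ and $N_D=\mathcal O(4)$.

\emph{The exponent.} Suppose $\omega(t)$ is $C^{\alpha,\beta}$, for some $\alpha>\alpha_*$, in each chart $(z,w)$ of an atlas along $D$. Its mixed component has modulus comparable to $r^{\alpha_*}|g_{z\bar w}|$, so $g_{z\bar w}\to0$ at $D$. For two such charts, $\partial z'/\partial w=O(|z|)$ and $|z|\,g_{z'\bar z'}=O(|z|^{2\beta-1})\to0$. Hence
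\[
g_{z\bar w}=\frac{\partial w'}{\partial z}\,g_{w'\bar w'}\,\overline{\frac{\partial w'}{\partial w}}+o(1).
\]
It follows that $\partial w'/\partial z=0$ on $D$. The lines $\C\partial_z$ then glue to a holomorphic splitting, which is a contradiction. So item 1 of Theorem \ref{main} is sharp at every time, in every atlas.

\emph{The angle.} By item 4 and Taylor's formula, near $D$ the potential has the form
\[
a(w)+2\operatorname{Re}(z\,b(w))+c(w)|z|^{2\beta}+O(|z|^2).
\]
The coefficients are smooth, $c>0$, $\ddb a>0$, and the remainder estimate holds with all conormal derivatives. For such metrics with $\beta>\frac12$, de Borbon \cite{dB} proved that bounded curvature forces the sequence to split. So item 5 fails on this pair for every $\beta\in(\frac12,1)$.

\end{document}
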